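\documentclass[12pt]{amsart}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\var}{\varphi}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\bt}{\mathbb T}
\newcommand{\ca}{\mathcal A}
\newcommand{\mcr}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Projective multiresolution analyses]
{Projective multiresolution analyses from a single cutoff function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{wavelets, multiresolution analysis, projective modules,
module frames, Meyer scaling function}
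\subjclass[2020]{Primary 46L08; Secondary 42C40, 55R10}

\begin{abstract}
Packer and Rieffel proved that, for a diagonal $2\times 2$ integer
dilation matrix, every nonzero finitely generated projective
$C(\bt^2)$-module is the initial module of a projective multiresolution
analysis, and they identified the wavelet module. We give a short proof
of both results. The initial module is embedded by multiplying it by an
explicit cutoff function, after which the axioms reduce to inclusions
between rectangles. The wavelet module is found from the winding number
of one determinant.
\end{abstract}
\maketitle

In the frequency domain, the initial space of a classical multiresolution
analysis comes from a free module over the algebra of continuous functions
on a torus. Packer and Rieffel \cite{PR} discovered that freeness can be
dispensed with. The nonzero finitely generated projective
$C(\bt^2)$-modules form a family $X(q,a)$, indexed by integers $q\geq 1$
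and $a$, and $X(q,a)$ is free only for $a=0$. The main result of \cite{PR}
(Theorems 5.5, 6.3 and 6.4 in the arXiv numbering) says that for every
diagonal $2\times2$ dilation matrix $A$ and every $(q,a)$ there is a
projective multiresolution analysis $\{V_j\}$ with $V_0\cong X(q,a)$, and
that its wavelet module is
\[
W_0\cong X\big((|\det A|-1)q,\ (\operatorname{sign}(\det A)-1)a\big).
\]
The purpose of this note is to give a simpler proof of this result.

The construction in \cite{PR} starts from smooth low-pass filters, twists
them by a discontinuous phase, and forms an infinite product whose
discontinuities must be matched with the zeros of an ordinary scaling
function. Two separate analytic arguments then show that the $V_j$ have
dense union and zero intersection. The wavelet module is found from two
isotypic decompositions and the cancellation theorem in \cite{Rie}.
Packer \cite{P} extended the construction to higher dimensions, again with
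filters and infinite products. Larsen and Raeburn \cite{LR} rederived it
from direct limits of Hilbert modules, drawing on \cite{PR} for the
statements about the union and the intersection.

Our observation is that the scaling function need not be twisted at all.
One fixed cutoff function, independent of both $a$ and $A$, embeds
$X(q,a)$ as a module $V_0$ which contains all continuous functions
supported in a rectangle $K$, and whose elements are all supported in
$2K$. The twist cannot be seen inside $K$. Since $2K\subseteq AK$, the
nesting, the density and the zero intersection follow together. We need no
filter, no scaling equation and no infinite product.

The ingredients are familiar. The cutoff is a product of Meyer windows.
Its use adapts the classical verification of the scaling equation for the
Meyer scaling function by periodization \cite[\S 5.2]{Dau}, and the
inclusion of rectangles is akin to the strict expansiveness of Bownik and
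Speegle \cite{BS}. The idea of embedding $X(q,a)$ by pointwise
multiplication is due to Packer and Rieffel. The modules $X(q,a)$ and
their classification appear in \cite[Theorem 3.9]{Rie}; we reprove the
classification by the usual clutching argument. No result of \cite{PR} is
assumed, and the only outside input is three textbook facts listed in
Section~\ref{secmod}.

Section~\ref{secset} contains the definitions. In Section~\ref{secmod} we
compute the rank and degree of the modules that will occur. The
multiresolution analyses are constructed in Section~\ref{secscal}, and in
Section~\ref{secwav} we determine the wavelet module of any analysis with
initial module $X(q,a)$.

\section{The setting}\label{secset}

The definitions are those of \cite{PR}, stated in the frequency domain.
Write $e(r)=e^{2\pi ir}$ and $\bt=\br/\bz$. The elements of
$\ca=C(\bt^2)$ are regarded as $\bz^2$-periodic functions on $\br^2$, and
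they always act by pointwise multiplication. Fix
\[
A=\begin{pmatrix}d_1&0\\0&d_2\end{pmatrix},
\qquad d_1,d_2\in\bz,\quad |d_1|,|d_2|\geq 2,
\]
and define the dilation operator by
$(D\xi)(x)=|\det A|^{-1/2}\xi(A^{-1}x)$.

Let $\Xi$ consist of the continuous functions $\xi:\br^2\to\bc$ for which
$\sum_{p\in\bz^2}|\xi(x-p)|^2$ is a finite and continuous function of $x$.
By Dini's theorem, this amounts to uniform convergence of the series on
$[0,1]^2$. Thus $\Xi$ is an $\ca$-module, with $\ca$-valued inner product
and norm
\[
\ip{\xi}{\eta}(x)=\sum_{p\in\bz^2}(\bar\xi\eta)(x-p),
\qquad \|\xi\|=\|\ip{\xi}{\xi}\|_\infty^{1/2}.
\]

\begin{lemma}\label{lemdense}
The space $C_c(\br^2)$ of compactly supported continuous functions is a
dense subspace of $\Xi$.
\end{lemma}

\begin{proof}
It is clearly contained in $\Xi$. Given $\xi\in\Xi$ and $\delta>0$, take a
finite set $S\subset\bz^2$ with $\sum_{p\notin S}|\xi(x-p)|^2\leq\delta^2$
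on $[0,1]^2$. If $\chi\in C_c(\br^2)$ satisfies $0\leq\chi\leq1$ and equals
$1$ on $[0,1]^2-S$, then $\|\xi-\chi\xi\|\leq\delta$.
\end{proof}

A \emph{module frame} for a module $V$ with an $\ca$-valued inner product
is a finite family $\var_1,\dots,\var_m\in V$ such that
$v=\sum_i\var_i\ip{\var_i}{v}$ for all $v\in V$. By a \emph{projective
submodule} of $\Xi$ we mean a submodule $V$ having a module frame, which is
the form in which the notion is used in \cite{PR}. In that case
$\xi\mapsto\sum_i\var_i\ip{\var_i}{\xi}$ is a bounded self-adjoint
projection of $\Xi$ onto $V$ which factors through $\ca^m$. So $V$ is
closed, finitely generated and projective, and every submodule $V'$ of
$\Xi$ containing $V$ splits as $V'=V\oplus(V'\cap V^\perp)$.

\begin{definition}\label{defpmra}
A family $\{V_j\}_{j\in\bz}$ of subspaces of $\Xi$ is a \emph{projective
multiresolution analysis} for $A$ when
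\begin{enumerate}
\item $V_0$ is a projective submodule of $\Xi$;
\item $V_j=D^jV_0$ for every $j$;
\item $V_j\subseteq V_{j+1}$ for every $j$;
\item $\bigcup_j V_j$ is dense in $\Xi$;
\item $\bigcap_j V_j=\{0\}$.
\end{enumerate}
\end{definition}

For $f\in\ca$ we have $f\circ A\in\ca$ and
\begin{equation}\label{eqD}
(D\xi)f=D\big(\xi\,(f\circ A)\big).
\end{equation}
Hence $V_1$ is an $\ca$-module too, and $V_1=V_0\oplus W_0$, where
$W_0=V_1\cap V_0^\perp$ is the \emph{wavelet module}.

\section{Projective modules over $C(\bt^2)$}\label{secmod}

We use the following standard facts; see \cite{Sw} for the first and
\cite{At} for background on the others.
\begin{enumerate}
\item[(a)] Taking continuous sections is an equivalence from the category
of complex vector bundles over $\bt^2$ to that of finitely generated
projective $\ca$-modules.
\item[(b)] A Hermitian vector bundle over the cylinder $\bt\times[0,1]$ is
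unitarily trivial.
\item[(c)] A loop in $U(n)$ whose determinant has winding number $0$ is
homotopic to the constant loop $I$.
\end{enumerate}

For a loop $u:\bt\to U(n)$, let $M(u)$ be the $\ca$-module of continuous
functions $H:\br^2\to\bc^n$ such that
\[
H(s+1,t)=H(s,t),\qquad H(s,t-1)=u(s)H(s,t),
\]
with inner product $\ip{H}{H'}=H^*H'$. These are the sections of the
Hermitian bundle obtained from $\bt\times[0,1]\times\bc^n$ by gluing
$(s,1,z)$ to $(s,0,u(s)z)$. In particular $M(u)$ has a module frame: cover
$\bt^2$ by finitely many open sets carrying orthonormal bases of sections,
and multiply these bases by real functions $\rho_i$, supported in the
respective sets, with $\sum_i\rho_i^2=1$. We call $n$ the \emph{rank} of
$M(u)$, and the winding number of $\det u$ its \emph{degree}.

\begin{proposition}\label{propclass}
Every nonzero finitely generated projective $\ca$-module is isomorphic to
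some $M(u)$. Rank and degree form a complete set of isomorphism invariants
for these modules, and both are additive on direct sums.
\end{proposition}

\begin{proof}
For the first statement, give the corresponding bundle a Hermitian metric,
cut the torus along $t=0$, and apply (b). Isomorphic modules have equal
ranks by (a). For loops $u,v$ in $U(n)$, an isomorphism $M(u)\to M(v)$ is
the same thing as a continuous map $g:\bt\times[0,1]\to GL_n(\bc)$ with
\[
g(s,0)u(s)=v(s)g(s,1).
\]
If $g$ exists, then $\det g(\cdot,0)$ and $\det g(\cdot,1)$ have the same
winding number, so the degrees agree. If the degrees agree, then (c)
supplies $g$ with $g(\cdot,0)=vu^{-1}$ and $g(\cdot,1)=I$. Finally,
$M(u)\oplus M(v)=M(u\oplus v)$.
\end{proof}

For integers $p,q\geq1$ and $a$, let $X_p(q,a)$ be the $\ca$-module of
continuous functions $G:\br^2\to\bc$ such that
\[
G(s+p,t)=G(s,t),\qquad G(s,t-q)=e(as/p)G(s,t).
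\]
The model modules of \cite{Rie,PR} are $X(q,a)=X_1(q,a)$, with the inner
product
\[
\ip{F}{G}(s,t)=\sum_{k=0}^{q-1}(\bar FG)(s,t-k).
\]

\begin{proposition}\label{propdeg}
The module $X_p(q,a)$ is finitely generated and projective, of rank $pq$
and degree $a$. Moreover, $X(q,a)$ has a module frame.
\end{proposition}

\begin{proof}
A continuous function $G$ of period $p$ in $s$ can be written uniquely as
$G=\sum_{j=0}^{p-1}e(js/p)G_j$, with each $G_j$ continuous and of period
$1$ in $s$. Explicitly,
\[
G_j(s,t)=\frac1p\sum_{l=0}^{p-1}e\big(-j(s+l)/p\big)G(s+l,t).
\]
On the vector $g=(G_0,\dots,G_{p-1})$, multiplication of $G$ by $e(s/p)$
acts as the unitary matrix
\[
S(s):(z_0,\dots,z_{p-1})\mapsto(e(s)z_{p-1},z_0,\dots,z_{p-2}),
\]
whose determinant is $\pm e(s)$. So $G\in X_p(q,a)$ if and only if
$g(s,t-q)=S(s)^ag(s,t)$. Now put
\[
H(s,t)=\big(g(s,t),g(s,t-1),\dots,g(s,t-q+1)\big)\in(\bc^p)^q.
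\]
Then $G\mapsto H$ is an isomorphism of $X_p(q,a)$ onto $M(u)$, where
\[
u(s):(w_0,\dots,w_{q-1})\mapsto(w_1,\dots,w_{q-1},S(s)^aw_0);
\]
its inverse reads off $g$ as the first block of $H$. This gives the rank,
and also the degree, since $\det u(s)=\pm e(as)$. For $p=1$ the isomorphism
preserves inner products, so a module frame for $M(u)$ gives one for
$X(q,a)$.
\end{proof}

\begin{corollary}\label{corclass}
A finitely generated projective $\ca$-module of rank $q\geq1$ and degree
$a$ is isomorphic to $X(q,a)$. It is free if and only if $a=0$.
\end{corollary}

\section{The cutoff function}\label{secscal}

Let $h:\br\to\br$ be the continuous function
\[
h(r)=\begin{cases}
1, & |r|\leq 1/3,\\
\cos\big(\tfrac\pi2(3|r|-1)\big), & 1/3\leq|r|\leq2/3,\\
0, & |r|\geq 2/3.
\end{cases}
\]
From $\cos^2+\sin^2=1$ we get $\sum_{k\in\bz}h(r-k)^2=1$. Fix $q\geq 1$ and
set
\[
\s(s,t)=h(s)h(t/q),\qquad
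K=[-\tfrac13,\tfrac13]\times[-\tfrac q3,\tfrac q3],\qquad
\Lambda=\bz\times q\bz.
\]
Then $\s=1$ on $K$, $\s=0$ outside $2K$, and
\begin{equation}\label{eqpart}
\sum_{\lambda\in\Lambda}\s(x-\lambda)^2=1\qquad(x\in\br^2).
\end{equation}
In particular $\s=0$ on $K+\lambda$ for every nonzero $\lambda\in\Lambda$.
For a compact set $E\subset\br^2$, let $C_E$ be the space of continuous
functions on $\br^2$ that vanish outside $E$.

\begin{proposition}\label{propbox}
For every $a\in\bz$, the map $F\mapsto\s F$ is a module map from $X(q,a)$
to $\Xi$ which preserves inner products. Its range $V$ satisfies
\[
C_K\subseteq V\subseteq C_{2K}.
\]
\end{proposition}

\begin{proof}
The map is $\ca$-linear and takes values in $C_{2K}\subset\Xi$. For
$F,G\in X(q,a)$ the function $\bar FG$ is $\Lambda$-periodic. Splitting
$\bz^2$ into cosets of $\Lambda$ and using \eqref{eqpart}, we obtain
\begin{align*}
\ip{\s F}{\s G}(s,t)
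&=\sum_{k=0}^{q-1}(\bar FG)(s,t-k)
  \sum_{\lambda\in\Lambda}\s\big((s,t-k)-\lambda\big)^2\\
&=\ip{F}{G}(s,t).
\end{align*}
Given $\eta\in C_K$, the locally finite sum
\[
F(s,t)=\sum_{j,k\in\bz}e(kas)\,\eta(s+j,t+kq)
\]
defines an element of $X(q,a)$, as a shift of the indices shows.
Multiplication by $\s$ fixes the term with $j=k=0$ and annihilates all the
others. Hence $\eta=\s F\in V$.
\end{proof}

\begin{theorem}\label{thmexist}
For all integers $q\geq1$ and $a$, the spaces $V_j=D^j\big(\s X(q,a)\big)$
form a projective multiresolution analysis for $A$, and $V_0\cong X(q,a)$
with preservation of inner products. Thus every nonzero finitely generated
projective $\ca$-module occurs as an initial module.
\end{theorem}

\begin{proof}
Propositions \ref{propbox} and \ref{propdeg} give the isomorphism and
condition (1) of Definition~\ref{defpmra}, while (2) holds by construction.
Since $|d_1|,|d_2|\geq2$, we have $2K\subseteq AK$, and so
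$C_K\subseteq V_0\subseteq C_{AK}$. As $DC_E=C_{AE}$, it follows that
\[
C_{A^jK}\subseteq V_j\subseteq C_{A^{j+1}K}\subseteq V_{j+1}
\qquad(j\in\bz).
\]
This shows that $V_j\subset\Xi$, and it proves (3). For $j\geq0$ we have
$A^jK\supseteq2^jK$, so $\bigcup_jV_j=C_c(\br^2)$, and (4) is
Lemma~\ref{lemdense}. Likewise $A^{-j}K\subseteq2^{-j}K$ for $j\geq 0$, so
an element of $\bigcap_jV_j$ is a continuous function vanishing away from
the origin. This proves (5). The last assertion follows from
Corollary~\ref{corclass}.
\end{proof}

Although it played no part in the proof, the scaling equation of
\cite[Theorem 5.1]{PR} holds for $\s$. Indeed $\s\circ A\in C_K$, so
Proposition~\ref{propbox}, applied with $(1-d_1d_2)a$ in place of $a$,
gives $\tilde m\in X(q,(1-d_1d_2)a)$ with $\s\circ A=\tilde m\s$.

\section{The wavelet module}\label{secwav}

The next theorem does not depend on how $V_0$ is embedded in $\Xi$. It
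therefore covers the analyses constructed in \cite{PR} as well as those of
Theorem~\ref{thmexist}.

\begin{theorem}\label{thmwav}
Let $\{V_j\}$ be a projective multiresolution analysis for $A$ with
$V_0\cong X(q,a)$, and put $\e=\operatorname{sign}(\det A)$. Then, as
$\ca$-modules,
\[
V_1\cong X\big(|\det A|\,q,\ \e a\big),\qquad
W_0\cong X\big((|\det A|-1)q,\ (\e-1)a\big).
\]
In particular, $W_0$ is free if and only if $\det A>0$ or $a=0$.
\end{theorem}

\begin{proof}
Let $\mcr:X(q,a)\to V_0$ be a module isomorphism, and let
$Y=\{F\circ A^{-1}:F\in X(q,a)\}$. The linear bijection
$G\mapsto D\mcr(G\circ A)$ from $Y$ to $V_1$ is $\ca$-linear by
\eqref{eqD}. A continuous function $G$ lies in $Y$ exactly when
\[
G(s+d_1,t)=G(s,t),\qquad G(s,t-d_2q)=e(as/d_1)G(s,t).
\]
Reading the second relation backwards if $d_2<0$, we see that
\[
Y=X_{|d_1|}\big(|d_2|q,\ \e a\big).
\]
By Proposition~\ref{propdeg}, then, $V_1$ is finitely generated and
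projective, of rank $|\det A|\,q$ and degree $\e a$. Its direct summand
$W_0$ is also finitely generated and projective. Since $V_1=V_0\oplus W_0$
and the invariants are additive, $W_0$ has rank $(|\det A|-1)q$ and degree
$(\e-1)a$. Now apply Corollary~\ref{corclass}.
\end{proof}

We close with a comment on non-diagonal integer dilation matrices, for
which $D$ is defined with the transpose $A^t$ in place of $A$. The proof of
Theorem~\ref{thmexist} uses the matrix only through the inclusion
$2K\subseteq A^tK$. With $q=1$ it therefore applies, for instance, to
$\left(\begin{smallmatrix}3&-1\\1&3\end{smallmatrix}\right)$, which has no
real eigenvalues. The inclusion fails for some dilation matrices, and we
do not address the conjecture at the end of \cite{PR} that the existence
theorem holds for all of them.

\end{document}
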